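# Harmonic energy landscapes, scale-free networks and the golden ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the degree distribution of the inherent structure network, and the distribution of basin areas, for a high-dimensional landscape of randomly placed harmonic wells with a general log-concave distribution of energies. Over an exponentially wide range, the local degree exponent rises from 2 to a value $\gamma_*$. This value is reached at the minima whose basins fill configuration space, where the area exponent is 2. We prove the sharp bounds $(3+\sqrt5)/2\le\gamma_*<3$. The interval contains the exponent 2.78 measured for Lennard-Jones clusters and excludes those of the Apollonian networks. The basins are locally polyhedral, so no fractal packing is required.

## 1. Introduction

Much of the behaviour of clusters, glasses and proteins can be read from their energy landscapes [1]. Steepest descent assigns each configuration to a minimum, its inherent structure, and so divides the landscape into basins [2]. Linking two minima whenever the descent paths from a transition state end at them gives the inherent structure network.

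For small Lennard-Jones clusters, the degree distribution of this network has a tail close to $k^{-2.78}$ [3]. Doye and Massen [4] compared these networks with the contact networks of Apollonian packings, and proposed that the tail arises from a fractal packing of the basins. The analogy suggests that the basin areas (their $d$-dimensional volumes) are distributed as $A^{-2}$, which was found approximately for model liquids [5]. It leaves open why the packing should be fractal, and what sets the degree exponent.

Later work has not settled these questions. Massen, Doye and Nash [6] simulated an 'egg-box' of harmonic wells with Gaussian energies, placed on a lattice or at random, in up to six dimensions. They saw no power laws, argued that higher dimensions would be unlikely to help, and attributed the behaviour of real landscapes to an inhomogeneous, hierarchical arrangement of the minima. Morgan, Mehta and Wales [7] found that a single power law fits the degrees of Morse clusters poorly. For soft spheres, Suryadevara, Casiulis and Martiniani [8] report smooth basins with log-normal sizes. Hagh, Liu and Nagel [9] find an approximate Zipf law over up to seven decades, and suggest high dimensionality as its cause.

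Here we solve the randomly placed egg-box in the limit of high dimension. We obtain the area and degree distributions, including their prefactors, and a sharp bound on the degree exponent that does not depend on the distribution of energies.

The landscape is
$$V(x)=\min_i q_i(x),\qquad q_i(x)=-s_i+\tfrac12|x-x_i|^2,\qquad x\in\mathbb R^d .$$
The centres $x_i$ and depths $s_i$ form a Poisson process of intensity $dx\,\nu(s)\,ds$, where
$$\nu(s)=c_d\,e^{-d\,g(s/d)} .$$
The function $g:\mathbb R\to\mathbb R$ is convex, twice continuously differentiable and increasing somewhere. It is held fixed as $d\to\infty$.

Let $b(s)$ be the volume of a ball of radius $\sqrt{2s}$, with $b(s)=0$ for $s\le0$, and put $b_*=b(d/2)$. The mean number of wells lying below energy $t$ at a given point is
$$\Lambda(t)=\int\nu(s)\,b(s+t)\,ds .$$
We impose $g'(1/2)=1$, which fixes the unit of energy, and $\Lambda(0)=1$, which puts the zero of energy at the typical height of the landscape. The main examples are
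$$g(u)=u+\alpha(u-\tfrac12)^2,\tag{1}$$
which give exponentially distributed energies for $\alpha=0$ and Gaussian energies for $\alpha>0$.

The *cell* of well $i$ is the set where $q_i=V$. It is convex, because $q_j-q_i$ is affine. Well $j$ *swallows* well $i$ if $q_j(x_i)<-s_i$, that is, if $|x_i-x_j|^2<2(s_j-s_i)$. The minima are the centres of the unswallowed wells.

If neither of two wells swallows the other, the segment joining their centres contains one *contact point* at which $q_i=q_j$. We call this common value its *level*. A contact point is a transition state if no third well is lower there.

Steepest descent heads straight for the centre of the current well. On leaving the cell it follows the well that takes over (the deepest, in a tie). The two paths from a transition state start towards the two centres. We write $A_i$ for the area of the basin of minimum $i$, and $k_i$ for the number of other minima linked to it.

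Several ingredients are known. The cells form a Poisson–Laguerre tessellation [10], and the critical points of such functions are described in [11]. For wells of equal depth, cell volumes concentrate in high dimension [12]. The closest calculation to ours is that of Anantharam and Baccelli [13], who found the exponential growth rate of the mean number of overlaps between random balls. Our variational problem (2), and our two distinguished radii, have counterparts there. That a broad distribution of log-probabilities produces Zipf's law is also known [14, 8]. The new results are the distributions for the actual basins and network, and the bounds on the exponent.

## 2. Comparing egg-box and Apollonian networks

The first difference from an Apollonian packing is present in every dimension.

**Proposition 1.** *With probability one, every descent path ends at a minimum. Any box meets only finitely many basins, and meets each in a finite union of polyhedral pieces.*

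To describe the statistics, we assign to a well of depth $s>0$ the *radius* $r=\sqrt{2s/d}$, and define
$$G(r)=g(r^2/2)-g(1/2),\qquad K(r)=\max_{y\ge0}\,[\ln(r+y)-G(y)].\tag{2}$$
We show below that the maximum is attained at a unique $y=\rho(r)$, which decreases with $r$. The equation $\rho(r_0)=r_0$ has one solution, and $1/\sqrt2\le r_0<1$. Writing $\rho=\rho(r)$, put
$$\bar A(r)=\Gamma(1+r^{-2})\,b_*r^d,\qquad \bar k(r)=\Gamma\!\Big(1+\frac1{r\rho}\Big)B(r)\,e^{dK(r)},$$
$$B(r)=\rho\sqrt{\frac{1+G''(1)}{G''(\rho)+(r+\rho)^{-2}}},\qquad W(r)=\frac{r}{G'(r)}\sqrt{\frac{1+G''(1)}{2\pi d}}\;\frac{e^{-dG(r)}}{b_*}.$$

By *density* we mean the expected number per unit volume. Let $N_A(A)$ be the density of minima with area at least $A$, and $N_k(k)$ the density of those with degree at least $k$. The symbol $\sim$ means that the ratio tends to 1 as $d\to\infty$.

**Theorem 2.** *There is a compact interval $J$, containing $[r_0,1]$ in its interior, such that the following hold uniformly for $r\in J$ and for each fixed $\delta>0$.*

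*(i) $N_A(\bar A(r))\sim N_k(\bar k(r))\sim W(r)$.*

*(ii) Choose a minimum $i$ at random from those with depth between $dr^2/2$ and $dr^2/2+1$, and let $r_i$ be its radius. Then $A_i/\bar A(r_i)$ and $k_i/\bar k(r_i)$ tend to 1 in probability. So does the fraction of its neighbours with radius within $\delta$ of $\rho(r)$.*

*(iii) The minima with radius within $\delta$ of $r_0$ carry a fraction $1-o(1)$ of all ends of edges. The basins of those with radius within $\delta$ of 1 fill a fraction $1-o(1)$ of space.*

The range $[r_0,1]$ therefore runs from the minima that hold the edges to those found by quenching a random configuration. It spans a factor in degree that is exponential in $d$. Deeper minima have larger basins, more neighbours and shallower neighbours. These trends correspond to the degree–energy correlation and disassortativity reported in [4].

Our main result gives the exponents on this range.

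**Theorem 3.** *Let $r\in[r_0,1]$ and $|\ln\lambda|=o(\sqrt d)$. Then*
$$\frac{N_k(\lambda\bar k(r))}{N_k(\bar k(r))}\sim\lambda^{1-\gamma(r)},\qquad \frac{N_A(\lambda\bar A(r))}{N_A(\bar A(r))}\sim\lambda^{1-\tau(r)},$$
*where $\gamma(r)=1+(r+\rho(r))G'(r)$ and $\tau(r)=1+rG'(r)$. The degree exponent increases strictly from $\gamma(r_0)=2$ to $\gamma_*=\gamma(1)=2+\rho(1)$. For every $g$,*
$$\tau(1)=2\qquad\text{and}\qquad \frac{3+\sqrt5}{2}\le\gamma_*<3 .\tag{3}$$
*Exponential energies attain the lower bound, and every other value in the interval is attained by a Gaussian.*

The two exponents differ for a geometric reason. As a well widens, the logarithm of its area grows at the rate $d/r$. Its neighbours lie at the scaled distance $r+\rho$, so the logarithm of its degree grows only at the rate $d/(r+\rho)$. Near $r=1$ this gives
$$\bar k\propto\bar A^{\theta},\qquad \tfrac12<\theta=\frac1{\gamma_*-1}\le\frac{\sqrt5-1}{2}.\tag{4}$$

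The $d$-dimensional Apollonian network has degree exponent $1+\ln(d+1)/\ln d$ [15]. This is 2.585 for $d=2$ and decreases to 2, so it is always below the lower bound $2.618\ldots$ in (3). The Lennard-Jones value 2.78 lies inside the interval, and corresponds to $\alpha\approx0.71$ in (1). That value is a fit for a small cluster, so the agreement is only indicative.

Theorem 2 also shows how a power law and a log-normal can describe the same landscape. For $\ln\lambda=O(\sqrt d)$,
$$\frac{N_A(\lambda\bar A(1))}{N_A(\bar A(1))}\sim\frac1\lambda\exp\Big[-\frac{1+G''(1)}{2d}(\ln\lambda)^2\Big].\tag{5}$$
The curvature noticed in [6] is thus real, and no single exponent holds across the whole range. However, it is of order $1/d$, so the straight part of a log–log plot grows without limit, contrary to the extrapolation made there. For $\alpha=0.71$ and $d=765$, the dimension of the liquids in [5], the exponential factor in (5) exceeds $1/2$ over about 15 decades.

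## 3. Deriving the area and degree distributions

Below, $c$ and $C$ are positive constants independent of $d$, which may change from line to line. We use three standard facts.

- By the Mecke formula [16], the mean of a sum over $m$ distinct wells is an integral against the intensity, with those wells inserted into an independent copy of the process.
- By stationarity, a quantity passed from one well to another has the same density whether it is counted at the sender or at the recipient.
- By Prékopa's theorem [17], integrating a log-concave function over some of its variables leaves a log-concave function.

Convexity of $g$ and $g'(1/2)=1$ give
$$\nu(s)\le\nu(d/2)e^{d/2-s},\quad G(r)\ge\tfrac12(r^2-1),\quad G'(r)\le r\ \ (r\le1),\quad G'(r)\ge r\ \ (r\ge1).\tag{6}$$
The first inequality controls the tails of all the Laplace integrals below.

The set where $G'>0$ is a half-line, on which $G''(r)=g'(r^2/2)+r^2g''(r^2/2)>0$. Hence the maximum in (2) is unique and non-degenerate, with $\rho>0$, and
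$$G'(\rho)=\frac1{r+\rho}=K'(r),\qquad -1<\rho'(r)<0 .\tag{7}$$
The fixed point satisfies $2r_0G'(r_0)=1$, so (6) gives $1/\sqrt2\le r_0<1$. Since $(K-G)'=G'(\rho)-G'(r)$, the function $K-G$ increases strictly up to $r_0$ and decreases strictly thereafter.

**Proof of Proposition 1.** Suppose a path heading for $x_i$ is taken over by well $j$. The affine function $q_j-q_i$ turns negative along the segment, so it is negative at $x_i$, and $j$ swallows $i$. A path therefore follows a chain of wells, each swallowed by the next. In particular, the whole cell of a minimum drains straight to its centre.

Starting from depth $s_0$, the mean number of chains with $m$ further wells is
$$\int_{s_0<s_1<\dots<s_m}\prod_{l=1}^m\nu(s_l)\,b(s_l-s_{l-1})\,ds_l\le\frac{\Lambda(-s_0)^m}{m!},$$
since $b(s_l-s_{l-1})\le b(s_l-s_0)$. The sum over $m$ is finite, so each well starts finitely many chains and every path terminates.

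On a bounded set, $V$ is bounded above, and by (6) only finitely many wells dip below any given energy. Such a set therefore meets finitely many cells. Paths from a box consequently follow finitely many wells, and stay in the convex hull of the box and their centres. Each leg of a path is a central projection onto one of finitely many hyperplanes. Preimages of polyhedral pieces under such maps are finite unions of polyhedral pieces, which proves the claim. ∎

**Mean values.** Put $h=d^{3/4}$. Let $X_i$ be the volume of the part of cell $i$ where $V\le h$, and $Y_i$ the number of transition states on that cell with level at most $h$. We first study these quantities, and then show that they can replace $A_i$ and $k_i$.

Insert a well $q$ of depth $s$ at the origin. The mean number of wells whose sublevel ball $\{q_j\le t\}$ meets $\{q\le t\}$ is
$$H(s,t)=b_*d\int_0^\infty\nu(dy^2/2-t)\,(x+y)^d\,y\,dy,\qquad x=\sqrt{2(s+t)/d},\tag{8}$$
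for $t\ge-s$, and is zero otherwise. The same integral with $x=0$ equals $\Lambda(t)$.

Now take $s=dr^2/2$, with $r$ in a compact subset of $(0,\infty)$. For fixed $t$ and bounded $y$,
$$\nu(dy^2/2-t)=\nu(d/2)\exp[-dG(y)+t\,g'(y^2/2)+o(1)].$$
Laplace's method, at $y=1$ for $\Lambda$ and at $y=\rho$ for $H$, gives
$$\nu(d/2)\,b_*\sim\sqrt{\frac{1+G''(1)}{2\pi d}},\qquad\Lambda(t)\to e^t,\qquad H(s,t)\sim B(r)\,e^{dK(r)}e^{t/(r\rho)} .\tag{9}$$
In the last formula the coefficient of $t$ is the sum of $g'(\rho^2/2)=1/[\rho(r+\rho)]$ and of $1/[r(r+\rho)]$, which comes from expanding $x$.

Written as integrals over the depth, $\Lambda$ and $H$ have integrands that are jointly log-concave in the depth and $t$. Both are therefore log-concave in $t$. Extrapolating from their values at $t=0,\pm1$ gives
$$\Lambda(t)\le e^{(1+o(1))t}\ \ (t\le-1),\qquad \frac{H(s,t)}{H(s,0)}\le\begin{cases}Ce^{ct},&t\le0,\\ Ce^{Ct},&t\ge0.\end{cases}\tag{10}$$

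Let $T$ be the height of the landscape at a fixed point, so that $P(T>t)=e^{-\Lambda(t)}$. For large $d$, at least half of $\Lambda(0)$ comes from depths in $(0,d)$. Hence $\Lambda(t)\ge\frac12(1+t/d)^{d/2}\ge t^2/20$ for $t\ge0$, and
$$P(T>t)\le e^{-t^2/20}\qquad(t\ge0).\tag{11}$$
By (9), $T$ converges in law to a variable $T_\infty$ with $Ee^{\xi T_\infty}=\Gamma(1+\xi)$ for $\xi>0$.

The mean number of contact points of the inserted well with level at most $t$ is
$$M(s,t)=H(s,t)-\int_{-t}^\infty\nu(s')\,b(|s-s'|)\,ds'\qquad(t\ge-s),$$
where the subtraction removes pairs in which one well swallows the other. For fixed $t$, the subtracted term has exponential rate $\max_y[\frac12\ln|r^2-y^2|-G(y)]$. This is strictly less than $K(r)$, because $|r^2-y^2|^{1/2}<r+y$ for $y>0$ and $\rho>0$. Thus $M\sim H$.

At a point where $q=t$, no other well is lower with probability $P(T>t)$. Therefore
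$$EX=E\,b(s+\min(T,h))\sim\bar A(r),\qquad EY=E\,M(s,\min(T,h))\sim\bar k(r).\tag{12}$$
The limits may be taken inside the expectations by (10), (11) and $b(s+t)\le b(s)e^{t/r^2}$. Note that $\bar k(r)\ge e^{cd}$, since $K(r)\ge\ln(1+r)$.

**Fluctuations.** We next show that $X$ and $Y$ stay close to their means.

**Lemma 4.** *For $Z=X$ or $Y$, $\operatorname{Var}Z\le e^{-cd}(EZ)^2$, uniformly for $r$ in compact subsets of $(0,\infty)$.*

*Proof.* Let $\mu$ be Lebesgue measure for $X$, and the mean measure of the contact points for $Y$, in both cases restricted to $\{q\le h\}$. Then $EZ=\int e^{-\Lambda(q(z))}\mu(dz)$. The measure $\mu$ is rotation invariant. By (10) and the formula for $b$, its total mass is at most $e^{Ch}EZ$, and its mass on $\{q\le-s/2\}$ is at most $e^{-cd}EZ$.

With $V$ denoting the landscape without inserted wells, both $EX^2$ and $EY(Y-1)$ are bounded by
$$\iint P\big(V(z)>q(z),\,V(z')>q(z')\big)\,\mu(dz)\mu(dz').$$
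For $Y$ we have dropped the condition that neither partner well covers the other's contact point.

Call $(z,z')$ good if $q(z),q(z')>-s/2$ and the angle between $z$ and $z'$ is at least $60^\circ$. Two independent uniform directions make a smaller angle with exponentially small probability. Since $h=o(d)$, the pairs that are not good have mass at most $e^{-cd}(EZ)^2$.

For a good pair, $|z-z'|^2\ge|z||z'|\ge s$. A well that is below $h$ at both points is then below $h-s/8$ at their midpoint. The mean number of such wells is at most $\Lambda(h-s/8)\le e^{-cd}$. The joint probability is therefore at most $\exp[-\Lambda(q(z))-\Lambda(q(z'))+e^{-cd}]$. Integrating, and using $EY\ge e^{cd}$, gives the result. ∎

**Swallowed wells.** A basin may contain more than its own cell, and a path from a transition state may be diverted to a distant minimum. The minima with $r=1$ carry only an exponentially small share of the edges, so these effects must be shown to be smaller still.

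Call a transition state *regular* if its level is at most $h$ and both its wells are unswallowed. Let $R_i$ be the number of regular transition states on the cell of minimum $i$. They link $i$ to distinct minima, so $k_i\ge R_i$. Also $Y_i\ge R_i$ and $A_i\ge X_i$. Let $\epsilon_A$ be the mean sum per unit volume, over minima, of $A_i-X_i$. Let $\epsilon_k$ be that of $(k_i-R_i)+(Y_i-R_i)$, which bounds $|k_i-Y_i|$.

**Lemma 5.** *For a sufficiently small neighbourhood $J$ of $[r_0,1]$, and all $r\in J$,*
$$\epsilon_A\le e^{-cd}\,W(r)\bar A(r),\qquad\epsilon_k\le e^{-cd}\,W(r)\bar k(r).$$

*Proof.* The quantity $\epsilon_A$ is at most the fraction of space that has $V>h$ or lies in the cell of a swallowed well. The quantity $\epsilon_k$ is at most four times the density of irregular transition states.

Levels above $h$ are negligible. Indeed $P(T>h)\le e^{-d^{3/2}/20}$. By (6) and (8), contact points of level at most $t$ have density at most $\int\nu(s)H(s,t)\,ds\le e^{2t+Cd}/b_*$. Transition states above $h$ thus have density at most $e^{Cd}E[e^{2T};T>h]/b_*$. By (11), the expectation decays faster than any exponential in $d$.

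A well of depth $s$ is swallowed with probability at most $p(s)=\min(1,\Lambda(-s))$. This remains true when a contact partner is inserted, since the partner does not swallow it. The remaining contributions to $\epsilon_A$ and $\epsilon_k$ are therefore at most
$$\int\nu(s)p(s)\,b(s+h)\,ds\qquad\text{and}\qquad4\int\nu(s)p(s)\,H(s,h)\,ds .$$
Substitute $s=dx^2/2-h$ and use (10). The two integrals are at most $e^{dE_A+o(d)}$ and $e^{dE_k+o(d)}/b_*$, where
$$E_A=\max_{x>0}\big[\ln x-G(x)-\tfrac12x^2\big],\qquad E_k=\max_{x,y\ge0}\big[\ln(x+y)-G(x)-G(y)-\tfrac12x^2\big].$$
By continuity, it suffices to show for $r\in[r_0,1]$ that $E_A<\ln r-G(r)$ and $E_k<K(r)-G(r)$.

For $E_A$, the function $\ln x-G(x)$ increases on $(0,1]$ by (6), which deals with $x\le r$. For $x>r$ we have $G(x)\ge G(r)$ and
$$\ln x-\tfrac12x^2\le-\tfrac12<\ln(1/\sqrt2)\le\ln r .$$

For $E_k$, recall that $K(r)-G(r)\ge K(1)$ on $[r_0,1]$. By (6), $\ln(x+y)-G(y)$ decreases for $y\ge1$, so we may take $y\le1$. Using $-G(x)\le(1-x^2)/2$ and $-G(y)\le K(1)-\ln(1+y)$, we obtain
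$$E_k-K(1)\le\max_{x\ge0,\ 0\le y\le1}\Big[\frac12-x^2+\ln\frac{x+y}{1+y}\Big].$$
For $x\ge1$ the bracket is at most $\frac12-x^2+\ln x\le-\frac12$. For $x\le1$ it is largest at $y=1$ and $x=(\sqrt3-1)/2$, where it equals
$$\frac{\sqrt3-1}{2}+\ln\frac{1+\sqrt3}{4}=-0.015\ldots<0 .\qquad∎$$

**Proof of Theorem 2.** Shrink $J$ so that $G'>0$ on it. Fix $r\in J$, and put $s=dr^2/2$ and $\beta=G'(r)/r$. Let $(Z,F)$ be either $(X,\bar A(r))$ or $(Y,\bar k(r))$.

By (9) and the convexity of $g$, wells deeper than $s+u$ have density asymptotic to $We^{-\beta u}$ for fixed $u$. By (12), the mean of $Z$ at depth $s+u$ is asymptotic to $Fe^{\kappa u}$, where $\kappa=1/r^2$ for $X$ and $\kappa=K'(r)/r$ for $Y$.

Fix a small $\varepsilon>0$, and then a much smaller $\eta>0$. By Lemma 5 and Markov's inequality, the minima whose true area or degree differs from $Z$ by more than $\eta F$ have density $o(W)$.

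For the lower bound in (i), take wells with depth in $[s+\varepsilon,s+1/\varepsilon]$. With probability $1-o(1)$ they are unswallowed, by (10), and have $Z\ge(1+\eta)F$, by Lemma 4. Their density is asymptotic to $(e^{-\beta\varepsilon}-e^{-\beta/\varepsilon})W$.

For the upper bound we count wells with $Z\ge(1-\eta)F$. Put $\ell=d^{7/8}$ and divide the depths into three ranges.

1. Wells deeper than $s-\varepsilon$ have total density $(e^{\beta\varepsilon}+o(1))W$.
2. At depths in $[s-\ell,s-\varepsilon]$, (12) gives $EZ\le(1-2\eta)F$. By Lemma 4 each well is counted with probability at most $e^{-cd}$. These wells have density at most $e^{C\ell}W$, so they contribute $o(W)$.
3. At depths less than $s-\ell$, we have $X\le b(s-\ell+h)=o(F)$, so no well is counted for the area. The variable $Y$ is at most a Poisson variable of mean $H(s-\ell,h)\le e^{Ch-c\ell}F=o(F)$. Hence $P(Y\ge F/2)\le e^{-F/2}$, with $F\ge e^{cd}$. Only wells deeper than $-h$ can have $Y>0$, and by (6) their density is at most $e^{Cd}W$. The contribution is again $o(W)$.

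Letting $\varepsilon\to0$ proves (i).

The minima in (ii) have density at least $cW$, so the statements about $A_i$ and $k_i$ follow from Lemmas 4 and 5. Restricting the integral for $H(s,h)$ to $|y-\rho|>\delta/2$ makes it exponentially smaller than $\bar k(r)$. Markov's inequality then gives the statement for neighbours reached through regular transition states, and Lemma 5 bounds the rest.

For (iii), the ends of edges at minima with radius not within $\delta$ of $r_0$, or with depth $s\le0$, have density at most $\epsilon_k+\int\nu(s)H(s,h)\,ds$, the integral being over those depths. Since $K-G$ has a strict maximum at $r_0$, this is exponentially smaller than $W(r_0)\bar k(r_0)$. By (i), the latter is asymptotically a lower bound on the total. Finally, by (9), (12) and Laplace's method, $\int\nu(s)\,EX\,ds$ over $|r-1|<\delta$ tends to $\Gamma(2)=1$. Swallowed wells contribute $o(1)$ to this integral, by the proof of Lemma 5. ∎

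**Proof of Theorem 3.** Choose $r'\in J$ with $\bar k(r')=\lambda\bar k(r)$. The prefactors in $\bar k$ and $W$ are continuous and positive. Hence $r'\to r$, $d[K(r')-K(r)]=\ln\lambda+o(1)$, and Theorem 2(i) gives
$$\ln\frac{N_k(\lambda\bar k(r))}{N_k(\bar k(r))}=-d[G(r')-G(r)]+o(1)=-\frac{G'(r)}{K'(r)}\ln\lambda+O\Big(\frac{(\ln\lambda)^2}{d}\Big)+o(1).$$
With (7), this is the formula for $\gamma$. Replacing $K(r)$ by $\ln r$ gives the formula for $\tau$, and keeping the second-order term at $r=1$ gives (5). The exponent in (4) is $K'(1)$.

Both $r+\rho(r)$ and $G'(r)$ are positive and strictly increasing on $[r_0,1]$, so $\gamma$ is strictly increasing. From $2r_0G'(r_0)=1$ and $G'(1)=1$ we get $\gamma(r_0)=2$, $\tau(1)=2$ and $\gamma_*=2+\rho(1)$.

It remains to locate $\rho=\rho(1)$. We have $\rho<\rho(r_0)=r_0<1$, so $\gamma_*<3$. By (7) and (6),
$$1=(1+\rho)\,G'(\rho)\le\rho(1+\rho).$$
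Thus $\rho\ge(\sqrt5-1)/2$, which proves (3). For the family (1), the equation for $\rho$ can be written
$$\alpha=\frac{1}{1-\rho^2}\Big[1-\frac1{\rho(1+\rho)}\Big].$$
The right side increases from 0 to infinity as $\rho$ runs over $[(\sqrt5-1)/2,\,1)$, so every value in (3) occurs. ∎

## 4. Conclusion

We have shown that the power laws which prompted the Apollonian picture arise in a homogeneous landscape of harmonic wells whose basins are not fractal. High dimension alone converts small differences in width into large differences in area and degree. The $A^{-2}$ law holds for every admissible distribution of energies, and so cannot by itself be evidence for a fractal packing. The degree exponent is more informative. Among the minima that fill configuration space it lies between the square of the golden ratio and 3, and Eq. (4) ties it to the growth of degree with area.

These are theorems about the egg-box landscape, not about any interatomic potential. Its ridges are cusps, its wells are independent, and its degrees are exponential in $d$, which is much larger than for atomic clusters. We have not treated radii outside $J$, the clustering coefficient or path lengths. The natural next question is whether the bounds (3) survive when the wells are correlated, as they are when a transition moves only a few atoms.
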